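\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[parfill]{parskip}
\usepackage{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Fun}{\mathscr{F}}
\newcommand{\frakg}{\mathfrak{g}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\nrm}[1]{\lVert #1\rVert}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{introthm}{Theorem \ref{thm:main}}
\newtheorem*{introprop}{Proposition \ref{prop:key}}

\title[Affine buildings over real closed fields via the big cell]{Generalized affine buildings over real closed fields via the big cell}
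\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a semisimple algebraic group and $\F$ a valued real closed field. We give a short proof that the metric quotient $\B$ of the non-standard symmetric space of $G_\F$ is an affine $\Lambda$-building. Appenzeller proved this for reduced root systems. Our argument applies to all root systems.
\end{abstract}

\maketitle

\section{Introduction}

Bruhat and Tits \cite{BT72} attached affine buildings to reductive groups over fields with a real valuation, and Bennett \cite{Ben94} extended the notion of an affine building to distances in any ordered abelian group $\Lambda$. Over a valued real closed field $\F$ there is a very direct candidate for such a building. One takes the $\F$-points of a symmetric space, measures distances with the valuation, and identifies points at distance zero. Kramer and Tent \cite{KT02} announced that the resulting space $\B$ is an affine $\Lambda$-building. Appenzeller \cite[Theorem 5.1]{App26a} proved this when the root system is reduced, and asked whether that hypothesis can be dropped \cite[Section 5.11]{App26a}. We give a much shorter proof, which also answers this question.

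\begin{introthm}
Let $G$ be a connected semisimple self-adjoint group with relative root system $\Sigma$, reduced or not. Then $\B$ is an affine $\Lambda$-building of type $\A(\Sigma^\vee,\Lambda,T)$, where $T\cong\Lambda^{\operatorname{rk}\Sigma}$ is the full translation group.
\end{introthm}

We check Bennett's six axioms directly. The structure theory we take as known is the Cartan and Bruhat decompositions of real semisimple groups, transferred to $\F$ and to its residue field.

\subsection{The construction of \texorpdfstring{$\B$}{B}}

The group $G_\F<\operatorname{SL}_n(\F)$ acts on positive definite matrices by $g.x=gxg^{\mathsf T}$, and the non-standard symmetric space is the orbit $\X_\F=G_\F.\Id$. The Cartan decomposition and the valuation give a function $d\colon\X_\F\times\X_\F\to\Lambda$. Proposition \ref{prop:distance} expresses $d$ through the valuations of matrix entries in one representation of $G$. The triangle inequality follows at once, as does the identification
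$$
\B:=\X_\F/\{d=0\}=G_\F/G(O),
$$
where $O$ is the valuation ring. An orbit of a maximal split torus gives the standard apartment $\A\subseteq\B$, and the other apartments are its translates.

\subsection{The action of \texorpdfstring{$G_\F$}{G(F)} on \texorpdfstring{$\B$}{B}}

The main difficulty is axiom (A2), which describes how two apartments meet. Let $U^\pm$ be the unipotent groups of the positive and negative roots, $N$ the normalizer of the torus, and $\Fix(g)$ the set of points of $\A$ fixed by $g$.

\begin{introprop}
If $g\in G_\F$ and $g.\A\cap\A\neq\emptyset$, then $g=u^-u^+m$ with $u^\pm\in U^\pm_\F$, $m\in N_\F$ and
$$
g.\A\cap\A=\Fix(u^-)\cap\Fix(u^+).
$$
\end{introprop}

Here is the idea. The big cell of $G$ is the set where a product $D$ of minors does not vanish, and its Weyl translates cover $G$ over the residue field. The valuations of the translates of $D$ therefore give finitely many affine functions, with maximum $0$, on the convex set $\{(x,y)\in\A^2\colon g.x=y\}$. Evaluating at a barycenter shows that one of them vanishes on the whole set. Gaussian elimination in the corresponding translate of the big cell yields $u^-$, $u^+$ and $m$.

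Axiom (A2) follows because the fixed set of an element of $U^\pm_\F$ can be read off from its logarithm. The remaining axioms take a few lines each.

\subsection{Related work}

The construction goes back to Brumfiel \cite{Bru88} for the hyperbolic plane. It includes the asymptotic cones of symmetric spaces, which are buildings by Kleiner and Leeb \cite{KL97}. The statement of Kramer and Tent \cite{KT02}, \cite[Theorem 4.3]{KT04} has no hypothesis on $\Sigma$, but those papers are surveys without detailed proofs. H\'ebert, Izquierdo and Loisel \cite{HIL20} construct $\Lambda$-buildings in the manner of Bruhat and Tits for split groups, and for quasi-split groups over Henselian fields. For applications of $\B$ and comparisons with other models, see \cite{BIPP23,AFJ26}.

The only complete proof we know in the present setting is Appenzeller's \cite{App24,App26a}, for reduced $\Sigma$. It obtains the triangle inequality from Kostant's convexity theorem. It reaches (A2) through root group valuations, Jacobson--Morozov homomorphisms, a mixed Iwasawa decomposition, and the stabilizers first of finite and then of arbitrary subsets of $\A$ \cite[Sections 5.2--5.8]{App26a}. It obtains (A5) and (A6) from the equivalence of axiom systems in \cite{BS14}. Our proof uses none of these steps.

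Several ingredients are borrowed. The closest precedent for the barycenter argument is the appendix of \cite{App26a}. It proves (A2) for $\operatorname{SL}_n$ using rational convex combinations, a most regular point, and a permutation extracted from the determinant; compare also Parreau's norm model \cite{Par00}. Products of the form $U^-U^+N$, retractions defined by an Iwahori subgroup, and the reflection attached to a root group element all come from \cite[\S\S6--7]{BT72}. Computing the Cartan projection by norms in highest weight representations is classical, see \cite[\S2.4]{Bno96}. The equality $\B=G_\F/G(O)$ appears in \cite{Tho02,KT02,BIPP23,App26a}. Lemma \ref{lem:unipotent} is a variant of results in \cite[Section 5.3]{App26a}, and our proof of (A4) is a shortened form of the one in that paper. We prove all the statements of this kind that we use.

\section{Affine \texorpdfstring{$\Lambda$}{Lambda}-buildings}

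\subsection{Apartments}\label{sec:apartments}

Let $\Lambda\neq0$ be a divisible ordered abelian group. Let $\Sigma$ be a crystallographic root system, possibly non-reduced, with basis $\Delta$, positive roots $\Sigma_{>0}$ and Weyl group $W_s$. The \emph{model apartment} of type $\A(\Sigma^\vee,\Lambda,T)$, with $T$ the full translation group, is the $\Q$-vector space
$$
\A=\operatorname{Span}_\Q(\Sigma^\vee)\otimes_\Q\Lambda=\operatorname{Hom}_\Q(\operatorname{Span}_\Q\Sigma,\Lambda)
$$
with the action of $W_a=\A\rtimes W_s$. We write $\chi(x)\in\Lambda$ for the value of $x\in\A$ on $\chi\in\operatorname{Span}_\Q\Sigma$, and we use the $W_a$-invariant metric
$$
d(x,y)=\sum_{\alpha\in\Sigma}|\alpha(x-y)|.
$$
The \emph{half-spaces} are the sets $H_{\alpha,\ell}=\{x\colon\alpha(x)\geq\ell\}$ with $\alpha\in\Sigma$ and $\ell\in\Lambda$. We may always take $\alpha$ \emph{indivisible}, meaning $\alpha/2\notin\Sigma$. The reflection in the wall $\{\alpha=\ell\}$ is $r_{\alpha,\ell}$, and $r_\alpha=r_{\alpha,0}$. A finite intersection of half-spaces is called \emph{$W_a$-convex}. The \emph{sectors} are the $W_a$-images of $C_0=\bigcap_{\delta\in\Delta}H_{\delta,0}$. Every $W_s$-orbit meets $C_0$.

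If $\alpha$ and $\beta$ are not proportional, then $(\alpha,\beta)\colon\A\to\Lambda^2$ is onto. Hence
\begin{equation}\label{eq:halfspaces}
\begin{aligned}
H_{\alpha,\ell}\subseteq H_{\beta,\ell'}&\implies\beta\in\Q_{>0}\,\alpha,\\
H_{\alpha,\ell}\cap H_{\beta,\ell'}=\emptyset&\implies\beta\in\Q_{<0}\,\alpha.
\end{aligned}
\end{equation}

\subsection{The axioms}

Consider a set $X$ with a family $\Fun$ of injections $\A\to X$, called \emph{charts}. Images of $\A$, of half-spaces and of sectors under charts are called \emph{apartments}, \emph{half-apartments} and \emph{sectors}. Following \cite{Ben94}, $(X,\Fun)$ is an \emph{affine $\Lambda$-building} if it has the following properties.
\begin{enumerate}
\item[(A1)] $\Fun$ is closed under precomposition with $W_a$.
\item[(A2)] Given $f,f'\in\Fun$, the set $f^{-1}(f'(\A))$ is $W_a$-convex, and on it $f=f'\circ w$ for some $w\in W_a$.
\item[(A3)] Any two points lie in a common apartment.
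\item[(A4)] Any two sectors have subsectors that lie in a common apartment.
\item[(A5)] Given an apartment and a point $p$ in it, there is a retraction $r$ of $X$ onto the apartment that does not increase distances and satisfies $r^{-1}(p)=\{p\}$.
\item[(A6)] Three apartments whose pairwise intersections are half-apartments have a common point.
\end{enumerate}
In (A5), the distance between two points is measured in any chart containing both.

\section{Valued real closed fields}\label{sec:fields}

Let $\F$ be a real closed field with a surjective valuation $v\colon\F^\times\to\Lambda\neq0$. We assume that $v$ is \emph{order compatible}, that is, $-v$ is non-decreasing on $\F_{>0}$. The group $\Lambda$ is divisible, since positive elements of $\F$ have roots of all orders. For a scalar $t$ and a matrix $h$ we put
$$
\nrm{t}=-v(t),\qquad\nrm{0}=-\infty,\qquad\nrm{h}=\max_{i,j}\nrm{h_{ij}}.
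$$
Then $\nrm{hh'}\leq\nrm{h}+\nrm{h'}$. The valuation ring $O=\{t\colon\nrm{t}\leq0\}$ is convex, and its residue field $k$ is real closed \cite[Theorem 4.3.7]{EP05}. A matrix over $O$ is called \emph{integral}, and $\bar h$ denotes its reduction to $k$.

Let $\K$ be a real closed subfield of both $\R$ and $\F$. Its elements are bounded by integers, so $\K\subseteq O$ and $\K$ embeds in $k$. Consequently, polynomial maps with coefficients in $\K$ preserve integrality and commute with reduction.

We use Tarski's transfer principle \cite[Chapter 5]{BCR98}: a first-order sentence about ordered fields, with parameters in $\K$, that holds in $\R$ holds in every real closed field $E\supseteq\K$.

\section{Definition of the building \texorpdfstring{$\B$}{B}}

\subsection{The group and its decompositions}\label{sec:group}

Let $G<\operatorname{SL}_n$ be a connected semisimple algebraic $\K$-group that is self-adjoint, that is, closed under transposition. Let $S$ be a maximal $\K$-split torus consisting of symmetric matrices. Write $\hat S$ for its character group, in additive notation, and $\Sigma\subseteq\hat S$ for the relative root system, which spans $\hat S\otimes\Q$. We assume $\Sigma\neq\emptyset$, since otherwise $\B$ will be a point.

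Conjugating by an orthogonal matrix over $\K$, we may assume that $S$ is diagonal. Its diagonal entries $\mu_1,\dots,\mu_n$ generate $\hat S$ and satisfy $\sum_i\mu_i=0$. Order $\hat S\otimes\Q$ lexicographically with respect to $\Delta$, and number the coordinates so that $\mu_1\geq\dots\geq\mu_n$. Grouping equal $\mu_i$ divides matrices into blocks. The root space $\frakg_\alpha$ is supported on the positions $(i,j)$ with $\mu_i-\mu_j=\alpha$. Consider the groups
$$
\begin{gathered}
K=G\cap\operatorname{SO}_n,\qquad Z=\operatorname{Cen}_G(S),\qquad N=\operatorname{Nor}_G(S),\\
U^\pm=\exp\Big(\bigoplus_{\pm\alpha>0}\frakg_\alpha\Big),\qquad U_\alpha=\exp(\frakg_\alpha\oplus\frakg_{2\alpha}),
\end{gathered}
$$
where $\frakg_{2\alpha}=0$ if $2\alpha\notin\Sigma$. The group $Z$ is block diagonal and normalizes $U^\pm$ and $U_\alpha$. The groups $U^+$ and $U^-$ are block upper and block lower unitriangular, respectively. On them and their Lie algebras, $\log$ and $\exp$ are polynomials over $\Q$.

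For a real closed field $E\supseteq\K$, a subscript $E$ denotes $E$-points. Let $A_E\cong\operatorname{Hom}(\hat S,E_{>0})$ be the group of elements of $S_E$ with positive diagonal entries, and let $A_E^+$ be the subset on which all positive roots are at least $1$. Each $w\in W_s$ has a representative $\dot w\in N_\K\cap K_\K$, and we take $\dot1=\Id$. We use three classical facts.
\begin{enumerate}
\item[(D1)] $G_E=K_EA_E^+K_E$, \ $Z_E=(Z_E\cap K_E)A_E$, \ and $N_E=\bigcup_wZ_E\dot w$.
\item[(D2)] $G_E=U_E^+N_EU_E^+$, \ and $\dot wU_E^+\dot w^{-1}\subseteq U_E^-U_E^+$ for all $w\in W_s$.
\item[(D3)] $(U_\alpha)_E\setminus\{\Id\}\subseteq(U_{-\alpha})_E\,(U_\alpha)_E\,Z_E\,\dot r_\alpha$ for indivisible $\alpha\in\Sigma$.
\end{enumerate}
For $E=\R$, these are the Cartan and Bruhat decompositions, together with the fact that $\dot wU^+\dot w^{-1}$ is the product of its root groups in any order; see \cite[Chapter VII]{Kna02} and \cite[\S21]{Bor91}. In particular, (D3) comes from the Bruhat decomposition $ZU_{-\alpha}\sqcup U_{-\alpha}Z\dot r_\alpha U_{-\alpha}$ of the centralizer of $(\ker\alpha)^\circ$. The first cell meets $U_\alpha$ trivially, by triangularity, and the second equals $U_{-\alpha}U_\alpha Z\dot r_\alpha$. All these statements are first-order, so they hold for every $E$; see also \cite{App26b}. We apply them with $E=\F$ and $E=k$.

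The integral matrices in $G_\F$ form a group $G(O)$, because they have determinant $1$. Reduction is a homomorphism $G(O)\to G_k$. Entries of orthogonal matrices lie in $[-1,1]$, so $K_\F\subseteq G(O)$.

\subsection{The pseudo-distance}

Define $\nu\colon A_\F\to\A$ by $\chi(\nu(a))=\nrm{\chi(a)}$ for $\chi\in\hat S$. This is a $W_s$-equivariant homomorphism, and it is surjective because $\hat S$ is free. For each $x\in\A$ we choose $a_x\in A_\F$ with $\nu(a_x)=x$.

Let $\X_\F=G_\F.\Id\cong G_\F/K_\F$. For $g,h\in G_\F$, choose $a\in A_\F$ with $g^{-1}h\in K_\F aK_\F$ and put, as in \cite{App26a},
$$
d(g.\Id,h.\Id)=(-v)\Big(\prod_{\alpha\in\Sigma}\max\{\alpha(a),\alpha(a)^{-1}\}\Big)=\sum_{\alpha\in\Sigma}|\alpha(\nu(a))|.
$$

\begin{lemma}\label{lem:rep}
There are an integer $c\geq1$ and a representation $\pi$ of $G$ over $\K$ whose weights $\chi\in\hat S$ satisfy
$$
\max_\chi\chi(x)=c\sum_{\alpha\in\Sigma}|\alpha(x)|\qquad\text{for all }x\in\A.
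$$
\end{lemma}

\begin{proof}
For $\delta\in\Delta$, take the sum of the $\frakg_\alpha$ over the positive roots $\alpha$ whose expansion in $\Delta$ involves $\delta$. Its top exterior power is a line $L_\delta\subseteq\bigwedge\frakg$ that is stable under $\mathfrak b=\frakg_0\oplus\bigoplus_{\alpha>0}\frakg_\alpha$. The weight $\lambda_\delta$ of $L_\delta$ is a non-zero sum of positive roots, and it is fixed by $r_{\delta'}$ for all $\delta'\in\Delta\setminus\{\delta\}$. So $\lambda_\delta$ is a positive multiple of the fundamental weight of $\delta$.

The weight $\lambda=2\sum_{\alpha>0}\alpha$ is dominant, so $c\lambda=\sum_\delta c_\delta\lambda_\delta$ with integers $c\geq1$ and $c_\delta\geq0$. Let $\pi$ be the subrepresentation generated by the $\mathfrak b$-stable line $\bigotimes_\delta L_\delta^{\otimes c_\delta}$. It has the weight $c\lambda$, and by the Poincar\'e--Birkhoff--Witt theorem every other weight is $c\lambda$ minus a sum of positive roots. This proves the formula on $C_0$, and both sides are $W_s$-invariant.
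\end{proof}

We write $\pi$ in a $\K$-basis of weight vectors. The entries of $\pi(g)$ are then polynomials over $\K$ in the entries of $g$.

\begin{proposition}\label{prop:distance}
For all $g,h\in G_\F$,
$$
c\cdot d(g.\Id,h.\Id)=\nrm{\pi(g^{-1}h)}.
$$
The function $d$ is a well-defined $G_\F$-invariant pseudo-distance, and $d(g.\Id,h.\Id)=0$ if and only if $g^{-1}h\in G(O)$.
\end{proposition}

\begin{proof}
Since $\pi(K_\F)$ is a group of integral matrices, $\nrm{\pi(\cdot)}$ is constant on $K_\F aK_\F$. The matrix $\pi(a)$ is diagonal, so $\nrm{\pi(a)}=\max_\chi\chi(\nu(a))$, and Lemma \ref{lem:rep} gives the formula. Thus $d$ is well defined and invariant, and the triangle inequality is the submultiplicativity of $\nrm{\cdot}$. Symmetry follows from $\nu(a^{-1})=-\nu(a)$. Finally, the distance is $0$ exactly when $\nu(a)=0$, that is, when all $\mu_i(a)$ are units. As $\det a=1$, this means $a\in G(O)$, or equivalently $g^{-1}h\in G(O)$.
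\end{proof}

\subsection{The building}\label{sec:building}

Let $\B$ be the $\Lambda$-metric space obtained from $\X_\F$ by identifying points at distance $0$, and let $o$ be the class of $\Id$. By Proposition \ref{prop:distance}, $G_\F$ acts transitively by isometries on $\B$, and the stabilizer of $o$ is $G(O)$. The map
$$
f_0\colon\A\to\B,\qquad x\mapsto a_x.o
$$
is an isometric embedding that does not depend on the choice of the $a_x$. We define the atlas $\Fun=\{g.f_0\colon g\in G_\F\}$.\footnote{In \cite{App26a} the standard chart is $x\mapsto f_0(x/2)$, and the metric on $\A$ is half of ours. Dilation by $2$ normalizes $W_a$ and permutes half-spaces and sectors, so the two conventions are equivalent.} From now on we identify $\A$ with $f_0(\A)$, so that $0=o$. For $g\in G_\F$ and $x,y\in\A$ we have
\begin{equation}\label{eq:criterion}
g.x=y\iff a_y^{-1}ga_x\in G(O)\iff\nrm{g_{ij}}\leq\mu_i(y)-\mu_j(x)\ \text{ for all }i,j.
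\end{equation}

An element $a\in A_\F$ translates $\A$ by $\nu(a)$, the group $Z_\F\cap K_\F$ fixes $\A$ pointwise, and $\dot w$ acts as $w$. By (D1), therefore, $Z_\F$ acts on $\A$ by translations, and $N_\F$ preserves $\A$ and induces exactly $W_a$ on it.

\section{Verification of the axioms for \texorpdfstring{$\B$}{B}}

\begin{theorem}\label{thm:main}
Let $\F$ and $G$ be as in Sections \ref{sec:fields} and \ref{sec:group}, with no restriction on $\Sigma$. Then $(\B,\Fun)$ is an affine $\Lambda$-building of type $\A(\Sigma^\vee,\Lambda,T)$, where $T=\A$.
\end{theorem}

\subsection{Axioms (A1) and (A3)}

Axiom (A1) holds because $N_\F$ induces all of $W_a$. By (D1), every point of $\B$ has the form $\kappa.x$ with $\kappa\in K_\F$ and $x\in C_0$. It thus lies together with $o$ in the apartment $\kappa.\A$, and (A3) follows by transitivity. Since the charts are isometric, the distance in (A5) is $d$.

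\subsection{\texorpdfstring{$W_a$}{W}-convexity for \texorpdfstring{$U^\pm_\F$}{U(F)}}

Recall that $\Fix(g)=\{x\in\A\colon g.x=x\}$.

\begin{lemma}\label{lem:unipotent}
Let $u$ lie in $U_\F^+$ or $U_\F^-$, and write $\log u=\sum_\alpha X_\alpha$ with $X_\alpha\in(\frakg_\alpha)_\F$.
\begin{enumerate}
\item[(a)] If $x\in\A$ and $u.x\in\A$, then $u.x=x$.
\item[(b)] $\Fix(u)=\bigcap_{X_\alpha\neq0}H_{\alpha,\nrm{X_\alpha}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $u.x=y$. As $u_{ii}=1$, \eqref{eq:criterion} gives $\mu_i(y-x)\geq0$ for all $i$. The $\mu_i$ sum to zero, so all these values vanish and $y=x$.

(b) The matrix $a_x^{-1}ua_x$ is integral exactly when its logarithm $\sum_\alpha\alpha(a_x)^{-1}X_\alpha$ is. The summands occupy disjoint matrix positions, so this holds exactly when $\nrm{X_\alpha}\leq\alpha(x)$ for all $\alpha$.
\end{proof}

\subsection{The big cell}

For an $n\times n$ matrix $h$, let $D(h)$ be the product of those leading principal minors of $h$ that end at a block boundary. For $u^\pm\in U^\pm$ and $z\in Z$ we have
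\begin{equation}\label{eq:D}
D(u^-hu^+)=D(h),\qquad D(zh)=D(hz)=D(z)D(h),\qquad D(z)\neq0.
\end{equation}
In particular $D$ restricts to a character $\eta$ of $S$.

\begin{lemma}\label{lem:bigcell}
Let $E\in\{\F,k\}$.
\begin{enumerate}
\item[(a)] An element $g\in G_E$ lies in $U_E^-U_E^+Z_E$ if and only if $D(g)\neq0$.
\item[(b)] Let $g=u^-u^+z$ with $u^\pm\in U_\F^\pm$ and $z\in Z_\F$. If $g\in G(O)$ and $\nrm{D(g)}=0$, then $u^-,u^+,z\in G(O)$.
\item[(c)] Every $g\in G(O)$ satisfies $\max_{w\in W_s}\nrm{D(g\dot w^{-1})}=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Multiplying (D2) on the left by a representative of the longest element of $W_s$ gives $G_E=\bigcup_wU_E^-Z_E\dot wU_E^+$.

(a) On the cell of $w$, the function $D$ is non-zero exactly when $D(\dot w)\neq0$, by \eqref{eq:D}. The matrix $\dot w$ maps the weight space of $\mu_i$ onto that of $w\mu_i$. If $D(\dot w)\neq0$, then $w$ preserves every initial segment of the ordered set $\{\mu_1,\dots,\mu_n\}$, as otherwise one of the minors would have a zero column. So $w$ fixes every $\mu_i$, and $w=1$. The cell of $w=1$ is $U_E^-U_E^+Z_E$.

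(b) The minors in $D(g)$ lie in $O$ and their product is a unit, so each is a unit. Block Gaussian elimination inverts only pivot blocks, whose determinants are quotients of these minors. It therefore factors $g$ over $O$ into a block lower unitriangular, a block upper unitriangular and a block diagonal matrix. Such a factorization is unique over $\F$.

(c) All these values are at most $0$. Choose $w$ with $\bar g\in U_k^-Z_k\dot wU_k^+$. By (D2),
$$
\bar g\dot w^{-1}\in U_k^-Z_kU_k^-U_k^+=U_k^-U_k^+Z_k.
$$
So $D(g\dot w^{-1})$ has non-zero reduction.
\end{proof}

\subsection{Axiom (A2)}

\begin{proposition}\label{prop:key}
If $g\in G_\F$ and $g.\A\cap\A\neq\emptyset$, then $g=u^-u^+m$ with $u^\pm\in U^\pm_\F$, $m\in N_\F$ and
$$
g.\A\cap\A=\Fix(u^-)\cap\Fix(u^+).
$$
\end{proposition}

\begin{proof}
The set $\Gamma=\{(x,y)\in\A\times\A\colon g.x=y\}$ is non-empty. By \eqref{eq:criterion} it is defined by affine inequalities, so it contains the barycenter of any finite family of its points. For $w\in W_s$ put
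$$
\phi_w(x,y)=\nrm{D(a_y^{-1}ga_x\dot w^{-1})}=\nrm{D(g\dot w^{-1})}+\eta(w(x)-y),
$$
where the second equality comes from \eqref{eq:D}. Each $\phi_w$ is either affine or identically $-\infty$. By \eqref{eq:criterion} and Lemma \ref{lem:bigcell}(c), $\max_w\phi_w=0$ at every point of $\Gamma$.

We claim that some $\phi_w$ vanishes on all of $\Gamma$. If not, choose for each $w$ a point $p_w\in\Gamma$ with $\phi_w(p_w)<0$, and let $p\in\Gamma$ be the barycenter of these points. Then
$$
\phi_w(p)=\frac1{|W_s|}\sum_{w'\in W_s}\phi_w(p_{w'})<0\qquad\text{for every }w,
$$
a contradiction.

Fix $w$ as in the claim. Then $D(g\dot w^{-1})\neq0$, so $g\dot w^{-1}=u^-u^+z$ by Lemma \ref{lem:bigcell}(a). Put $m=z\dot w$. For $(x,y)\in\Gamma$, the element
$$
a_y^{-1}ga_x\dot w^{-1}=(a_y^{-1}u^-a_y)\,(a_y^{-1}u^+a_y)\,(a_y^{-1}z\,\dot wa_x\dot w^{-1})\in U_\F^-U_\F^+Z_\F
$$
is integral, and its $D$-value is a unit because $\phi_w(x,y)=0$. By Lemma \ref{lem:bigcell}(b) the three factors are integral. Hence $u^-$ and $u^+$ fix $y$. Conversely, if both fix $y\in\A$, then $y=g.(m^{-1}.y)\in g.\A$.
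\end{proof}

\begin{corollary}
Axiom \textup{(A2)} holds.
\end{corollary}

\begin{proof}
We may assume $f=f_0$ and $f'=g.f_0$, so that $f^{-1}(f'(\A))=g.\A\cap\A$. If this set is empty, it is the intersection of two disjoint half-spaces. Otherwise it is $W_a$-convex by Proposition \ref{prop:key} and Lemma \ref{lem:unipotent}(b). Its points $y$ satisfy $f(y)=y=u^-u^+.y=f'(m^{-1}.y)$, and $m^{-1}$ acts on $\A$ as an element of $W_a$.
\end{proof}

\subsection{Axiom (A4)}

\begin{proposition}
Axiom \textup{(A4)} holds.
\end{proposition}

\begin{proof}
Since $N_\F$ induces $W_a$, the group $G_\F$ is transitive on sectors. So we may take the two sectors to be $C_0$ and $g.C_0$. By (D2), $g=umu'$ with $u,u'\in U_\F^+$ and $m\in N_\F$. For large $\ell\geq0$, Lemma \ref{lem:unipotent}(b) shows that $u$ and $u'$ fix the subsector $C=\bigcap_{\delta\in\Delta}H_{\delta,\ell}$ of $C_0$ pointwise. The apartment $u.\A$ then contains both $C=u.C$ and $g.C=um.C$.
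\end{proof}

\subsection{Axiom (A5)}

Consider the subgroup $I=\{g\in G(O)\colon\bar g\in U_k^+Z_k\}$.

\begin{lemma}\label{lem:iwahori}
We have $\B=I.\A$. Moreover, $d(g.x,y)\geq d(x,y)$ for all $g\in I$ and $x,y\in\A$.
\end{lemma}

\begin{proof}
Write a point of $\B$ as $\kappa.x$ with $\kappa\in K_\F$ and $x\in C_0$. By (D2), $\bar\kappa\in U_k^+Z_k\dot w\,u_0$ for some $w\in W_s$ and $u_0\in U_k^+$. Lifting the coordinates of $\log u_0$ in a $\K$-basis of $\bigoplus_{\alpha>0}\frakg_\alpha$ gives an integral $u\in U_\F^+$ with $\bar u=u_0$. It fixes $C_0$ pointwise by Lemma \ref{lem:unipotent}(b). Now $\kappa u^{-1}\dot w^{-1}$ lies in $I$ and sends $w(x)$ to $\kappa.x$.

Let $g\in I$ and let $\chi$ be a weight of $\pi$. The group $\pi(Z_k)$ preserves weight spaces, while $\pi(u_0)-\Id$ raises weights for every $u_0\in U_k^+$. So the diagonal block of $\pi(\bar g)$ belonging to $\chi$ is invertible, and the same block of $\pi(g)$ has a unit entry. The corresponding entry $t$ of $\pi(a_y^{-1}ga_x)$ has $\nrm{t}=\chi(x-y)$. By Proposition \ref{prop:distance} and Lemma \ref{lem:rep},
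$$
c\cdot d(g.x,y)=\nrm{\pi(a_y^{-1}ga_x)}\geq\max_\chi\chi(x-y)=c\cdot d(x,y).\qedhere
$$
\end{proof}

\begin{corollary}
Axiom \textup{(A5)} holds.
\end{corollary}

\begin{proof}
As $A_\F$ is transitive on $\A$, it suffices to treat the apartment $\A$ and the point $o$. Put $r(g.x)=x$ for $g\in I$ and $x\in\A$. For $g,h\in I$, Lemma \ref{lem:iwahori} gives
$$
d(g.x,h.y)=d(h^{-1}g.x,y)\geq d(x,y).
$$
So $r$ is well defined on $\B=I.\A$ and does not increase distances. It is the identity on $\A$, and $r^{-1}(o)=I.o=\{o\}$.
\end{proof}

\subsection{Axiom (A6)}

\begin{lemma}\label{lem:fold}
Let $\alpha\in\Sigma$ be indivisible, and let $u\in(U_\alpha)_\F$ satisfy $\Fix(u)=H_{\alpha,\ell}$. Then there is $u'\in(U_{-\alpha})_\F$ such that $u.x=u'.r_{\alpha,\ell}(x)$ for all $x\in\A$ with $\alpha(x)\leq\ell$.
\end{lemma}

\begin{proof}
The statement does not involve the choice of $\Delta$, so we may assume $\alpha>0$. Conjugating by an element of $A_\F$, we may also assume $\ell=0$. Write $u=\exp(X_\alpha+X_{2\alpha})$. Lemma \ref{lem:unipotent}(b) gives $\max\{\nrm{X_\alpha},\frac12\nrm{X_{2\alpha}}\}=0$, so $\nrm{\log u}=0$. Thus $u$ is integral and $\bar u\in(U_\alpha)_k\setminus\{\Id\}$.

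By (D3) over $\F$, we have $u\dot r_\alpha^{-1}=u'u''z$ with $u'\in(U_{-\alpha})_\F$, $u''\in(U_\alpha)_\F$ and $z\in Z_\F$. By (D3) over $k$, the value $D(u\dot r_\alpha^{-1})$ is a unit. Lemma \ref{lem:bigcell}(b) now shows that $u''$ and $z$ fix $o$. So the translation induced by $z$ is trivial, and $u''$ fixes $H_{\alpha,0}$ pointwise by Lemma \ref{lem:unipotent}(b). If $\alpha(x)\leq0$, then $r_\alpha(x)\in H_{\alpha,0}$, and hence
$$
u.x=u'u''z.r_\alpha(x)=u'.r_\alpha(x).\qedhere
$$
\end{proof}

\begin{proposition}
Axiom \textup{(A6)} holds.
\end{proposition}

\begin{proof}
Suppose that three apartments meet pairwise in half-apartments but have no common point. We may take them to be $\A$, $\A_1$ and $\A_2$. By (A2), the sets $\A\cap\A_1$ and $\A\cap\A_2$ are half-spaces of $\A$. They are disjoint, so by \eqref{eq:halfspaces}
$$
\A\cap\A_1=\{\alpha\geq\ell_1\},\qquad\A\cap\A_2=\{\alpha\leq\ell_2\},\qquad\ell_2<\ell_1
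$$
for some indivisible root $\alpha$.

Proposition \ref{prop:key} gives $\A_1=u^-u^+.\A$ with $\Fix(u^-)\cap\Fix(u^+)=H_{\alpha,\ell_1}$. By Lemma \ref{lem:unipotent}(b) and \eqref{eq:halfspaces}, $\log u^-$ and $\log u^+$ have non-zero components only in $\frakg_\alpha$ and $\frakg_{2\alpha}$. So one of $u^\pm$ is trivial, and $\A_1=u_1.\A$ with $u_1\in(U_\alpha)_\F$ and $\Fix(u_1)=\{\alpha\geq\ell_1\}$. Likewise $\A_2=u_2.\A$ with $u_2\in(U_{-\alpha})_\F$ and $\Fix(u_2)=\{\alpha\leq\ell_2\}$.

Pick a point $u_1.x=u_2.y$ of $\A_1\cap\A_2$, where $x,y\in\A$. It is not in $\A$, so $\alpha(x)<\ell_1$ and $\alpha(y)>\ell_2$. By Lemma \ref{lem:fold}, $u_2^{-1}u'.r_{\alpha,\ell_1}(x)=y$ for some $u'\in(U_{-\alpha})_\F$. Lemma \ref{lem:unipotent}(a) gives $y=r_{\alpha,\ell_1}(x)$, and hence
$$
\alpha(x)+\alpha(y)=2\ell_1.
$$
Exchanging the roles of $u_1$ and $u_2$ gives $\alpha(x)+\alpha(y)=2\ell_2$. This contradicts $\ell_2<\ell_1$.
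\end{proof}

All six axioms hold, and Theorem \ref{thm:main} is proved.

\end{document}
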